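\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{subsection}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Tilting classes and objects of finite type]{Tilting classes and objects of finite type\\ in Grothendieck categories}
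\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravo, Odaba\c{s}\i, Parra and P\'erez proved that, in a Grothendieck category, the right Ext-orthogonal of a class of objects of type $\FP_n$ is $1$-tilting whenever it is a torsion class whose left orthogonal contains a generator. We remove the finiteness hypothesis from this theorem, extend it to all projective dimensions, and study its converse. A tilting class is the orthogonal of a generating set of objects of type $\FP_\infty$ precisely when its left orthogonal contains a generating set of finitely presented objects. This always happens in locally coherent categories whose finitely presented objects have projective dimension at most two, and for quasi-coherent sheaves on a quasi-compact scheme with an ample line bundle. The bound two is optimal: we construct a locally noetherian category of global dimension three, with a projective generator, which has a $1$-tilting class that is not of finite type.
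\end{abstract}

\maketitle

\section*{Introduction}

A tilting class is defined by means of a single object, which is usually large and hard to write down. Over a ring, this object can always be traded for small ones. Indeed, by theorems of Bazzoni and Herbera \cite{BH} and of Bazzoni and \v{S}\v{t}ov\'i\v{c}ek \cite{BS}, which build on \cite{BET,ST}, every tilting class of modules is \emph{of finite type}: it is the right Ext-orthogonal of a set of finitely presented modules. This fact underlies the classification of tilting modules. Its proof depends on free resolutions, and these are not available in a Grothendieck category $\cG$.

The passage from small objects to tilting classes does survive in this generality. Bravo, Odaba\c{s}\i, Parra and P\'erez show in \cite[Thm. 2.13]{BOPP} that if $\cC$ is a class of objects of type $\FP_n$, $n\geq 1$, and ${}^{\perp_1}(\cC^{\perp_1})$ contains a generator, then $\cC^{\perp_1}$ is $1$-tilting if, and only if, it is a torsion class. For resolving classes in locally coherent categories, an earlier result of this kind is due to Angeleri H\"ugel and Kussin \cite{AK}. Two questions arise: whether the hypotheses are needed, and which tilting classes are obtained in this way. Concerning the second, the closest results that we know outside module categories are also in \cite{AK}, where all $1$-tilting classes are shown to be of finite type over weighted projective curves of domestic or tubular type.

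We first show that no hypothesis on $\cC$ is needed, that the one on the generator is necessary, and that the criterion extends to $d$-tilting classes for every $d\geq 0$ (see Theorem \ref{thm:tilting}). Our main results concern the converse. We prove that a $d$-tilting class $\cB$ is the right orthogonal of a generating set of objects of type $\FP_\infty$ if, and only if, ${}^\perp\cB$ contains a generating set of finitely presented objects (see Theorem \ref{thm:finite}). For modules the condition is empty, and one recovers the theorems of \cite{BH,BS}. We then verify the condition for \emph{all} tilting classes in two settings where projective objects may be absent:
\begin{itemize}
\item locally coherent categories whose finitely presented objects have projective dimension at most $2$ (see Theorem \ref{thm:two});
\item quasi-coherent sheaves on a quasi-compact scheme with an ample line bundle, in any dimension (see Theorem \ref{thm:ample}).
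\end{itemize}
In both, tilting classes correspond bijectively to resolving classes of bounded projective dimension. The first setting includes the $1$-hereditary categories of \cite{BOPP} and all the curves of \cite{AK}, also those of wild type.

The bound $2$ cannot be improved. We construct a locally noetherian category of global dimension $3$, with a projective generator, and a $1$-tilting class in it which is not the orthogonal of any class of finitely generated objects (see Theorem \ref{thm:example}). So the Bazzoni--Herbera theorem fails for Grothendieck categories, and there are $1$-tilting classes that \cite[Thm. 2.13]{BOPP} does not produce for any $n$.

Several of our tools come from earlier work. Descriptions of tilting classes through complete cotorsion pairs are known, for modules \cite{AC} and for abelian categories \cite{PSV,PS}; see also \cite[\S 6]{NSZ}. What Theorem \ref{thm:tilting} adds is that $\cC$ may be a proper class and completeness is not assumed, as was shown for modules in \cite{ST}. For this, and for the definability of tilting classes, we adapt the method of \v{S}aroch and \v{S}\v{t}ov\'i\v{c}ek \cite{SS08}; stronger results for modules are in \cite{SS20}. The ideas of cutting a presentation into finite pieces and of arguing by induction over syzygies come from \cite{BH,BS}. Finally, our example is related to two recent ones. Martini, Parra, Saor\'in and Virili \cite{MPSV} found a locally coherent category with exact products and without enough projectives, and Kanda \cite{Kanda} found a locally noetherian category which has a projective generator but no generating set of finitely generated projectives. The tilting class of a projective generator is the whole category, which is trivially of finite type, so a further construction is needed here.

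\subsection*{Organization}

Section \ref{sec:prelim} fixes terminology. Section \ref{sec:arbitrary} treats the orthogonal of an arbitrary class, and Section \ref{sec:finite} contains the finite type criterion. The criterion is applied in Section \ref{sec:applications}, and the counterexample is built in Section \ref{sec:example}. An appendix holds two auxiliary lemmas, one on filtrations and one on the global dimension of certain orders.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries and terminology}\label{sec:prelim}

The letter $\cG$ stands for a Grothendieck category, and $d\geq 0$ for an integer. A class of objects is \emph{generating} if every object is a quotient of a coproduct of its members.

\subsection{Orthogonal classes}

For a class $\cC$ of objects we put
\begin{align*}
\cC^{\perp_1}&:=\{X\in\cG \mid \Ext^1(C,X)=0 \text{ for all } C\in\cC\},\\
\cC^{\perp}&:=\{X\in\cG \mid \Ext^i(C,X)=0 \text{ for all } C\in\cC \text{ and } i\geq 1\},
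\end{align*}
and we define ${}^{\perp_1}\cC$ and ${}^{\perp}\cC$ dually. We write $\pd(\cC)\leq d$ if $\Ext^{d+1}(C,-)=0$ for all $C\in\cC$. The cokernel of an embedding of $X$ into an injective object is denoted by $\Sigma X$. Thus $\Ext^i(M,\Sigma^kX)\cong\Ext^{i+k}(M,X)$ for $i\geq 1$ and $k\geq 0$.

A \emph{cotorsion pair} $(\cA,\cB)$ satisfies $\cA={}^{\perp_1}\cB$ and $\cB=\cA^{\perp_1}$. The class $\cB$ contains the injectives. It is closed under products, because the map $\Ext^1(A,\prod B_j)\to\prod\Ext^1(A,B_j)$ is injective even when products are not exact. The pair is \emph{cogenerated by} $\cC$ if $\cB=\cC^{\perp_1}$. It is \emph{hereditary} if $\cB=\cA^\perp$, in which case $\cA$ is closed under kernels of epimorphisms. It is \emph{complete} if each object $M$ fits in exact sequences $0\to M\to B\to A\to 0$ and $0\to B'\to A'\to M\to 0$ with $A,A'\in\cA$ and $B,B'\in\cB$.

\subsection{Finiteness conditions}

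An object $F$ is \emph{of type $\FP_n$}, for $1\leq n\leq\infty$, if $\Ext^i(F,-)$ preserves direct limits for all $0\leq i<n$; see \cite{BGP}. The objects of type $\FP_1$ are the finitely presented ones. They form an essentially small class $\fp(\cG)$, which we treat as a set. The category $\cG$ is \emph{locally finitely presented} if $\fp(\cG)$ is generating. It is \emph{locally coherent} if, in addition, finitely generated subobjects of finitely presented objects are finitely presented. In that case $\fp(\cG)$ is closed under kernels and consists of objects of type $\FP_\infty$.

If $\cG$ is locally finitely presented, a subobject $X\subseteq B$ is \emph{pure} if every morphism from a finitely presented object to $B/X$ lifts to $B$. A class is \emph{definable} if it is closed under products, direct limits and pure subobjects.

\subsection{Filtrations}

An object is \emph{$\cS$-filtered} if it is the union of a continuous well-ordered chain of subobjects, starting at $0$, whose consecutive factors are isomorphic to objects of $\cS$. We use the following two facts; see \cite[Prop. 2.12 and Cor. 2.15]{SaSt}.
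\begin{enumerate}
\item[(F1)] (Eklof's lemma.) If $i\geq 1$ and $\Ext^i(S,X)=0$ for all $S\in\cS$, then $\Ext^i(L,X)=0$ for every $\cS$-filtered object $L$.
\item[(F2)] If $\cS$ is a generating set, the cotorsion pair cogenerated by $\cS$ is complete, and ${}^{\perp_1}(\cS^{\perp_1})$ consists of the direct summands of $\cS$-filtered objects.
\end{enumerate}

\subsection{Tilting objects}\label{def:tilting}

Let $\Gen(T)$ be the class of quotients of the copowers $T^{(I)}$. An object $T$ is \emph{$d$-tilting} if
\[
\pd(T)\leq d,\qquad T^{(I)}\in T^\perp \text{ for every set } I,\qquad T^\perp\subseteq\Gen(T);
\]
compare \cite[Thm. 3.4]{PS}. Then $T^\perp$ is a \emph{$d$-tilting class}, or simply a \emph{tilting class}. For $d=1$ the conditions amount to $\Gen(T)=T^{\perp_1}$, which is the definition used in \cite{AK,BOPP}. A tilting class is \emph{of finite type} if it equals $\cC^{\perp_1}$ for some $\cC\subseteq\fp(\cG)$.

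If $T$ is $d$-tilting and $X\in T^\perp$, the canonical morphism $T^{(\Hom(T,X))}\to X$ is an epimorphism, and the long exact sequence shows that its kernel lies in $T^\perp$. Hence $X$ has a resolution by copowers of $T$, all of whose syzygies lie in $T^\perp$.

\subsection{Lemma}\label{lem:hereditary}
\emph{Let $\cX$ be a generating class closed under kernels of epimorphisms. Suppose that $\cX$ is closed under coproducts, or that it consists of finitely presented objects and is closed under finite coproducts. Then $\cX^{\perp_1}=\cX^\perp$.}

\begin{proof}
Let $Y\in\cX^{\perp_1}$. It suffices to show that $\Sigma Y\in\cX^{\perp_1}$. Take an extension $0\to\Sigma Y\to M\to X\to 0$ with $X\in\cX$, and let $\xi\in\Ext^2(X,Y)$ be its class. Under either hypothesis there is a morphism $X'\to M$, with $X'\in\cX$, such that $X'\to X$ is an epimorphism. Its kernel $K$ lies in $\cX$. Since $\xi$ vanishes in $\Ext^2(X',Y)$, it comes from $\Ext^1(K,Y)=0$.
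\end{proof}

\subsection{Lemma}\label{lem:basic}
\emph{Let $\pd(\cC)\leq d$, and put $\cB:=\cC^\perp$ and $\cA:={}^\perp\cB$.}
\begin{enumerate}[(i)]
\item \emph{We have $\cC\subseteq\cA={}^{\perp_1}\cB$, $\cA^\perp=\cB$ and $\pd(\cA)\leq d$.}
\item \emph{If $d\leq 1$, or if $\cA$ is generating, then $(\cA,\cB)$ is a hereditary cotorsion pair.}
\item \emph{If $\cdots\to B_1\to B_0\to X\to 0$ is exact and all $B_i$ lie in $\cB$, then $X\in\cB$. In particular, if $\cB$ is closed under coproducts, then it is closed under direct limits.}
\end{enumerate}

\begin{proof}
Part (i) holds because $\cB$ is closed under $\Sigma$ and contains $\Sigma^dX$ for every $X$. In (ii) we need $\cA^{\perp_1}=\cA^\perp$. This is clear for $d\leq 1$, and otherwise it is Lemma \ref{lem:hereditary}. For (iii), let $K$ be the $d$th syzygy of $X$ in the given resolution. Then $\Ext^i(C,X)\cong\Ext^{i+d}(C,K)=0$ for $C\in\cC$ and $i\geq 1$. The last claim follows from the standard resolution
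\[
\cdots\longrightarrow\bigoplus_{i_0\leq i_1}X_{i_0}\longrightarrow\bigoplus_{i_0}X_{i_0}\longrightarrow\varinjlim X_i\longrightarrow 0,
\]
which is exact because direct limits are exact in $\cG$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tilting classes induced from arbitrary classes of objects}\label{sec:arbitrary}

The goal of this section is to decide when $\cC^\perp$ is a tilting class, for any class $\cC$. The main point is that closure under direct limits forces a hereditary cotorsion pair to be cogenerated by a set. Lemma \ref{lem:lifting}, Proposition \ref{prop:deconstruction} and Corollary \ref{cor:definable} follow the arguments given for modules in \cite[\S\S 2--3]{SS08} and \cite[Thm. 2.5]{BH}. We give full proofs, since $\cG$ need not have projectives or exact products.

\subsection{Presentations}\label{presentations}

As $\cG$ is locally presentable, we can fix a generating set $\cU$ containing $0$, and an infinite cardinal $\lambda$, such that $\Hom(U,-)$ preserves $\lambda^+$-directed colimits for all $U\in\cU$. If $\cG$ is locally finitely presented, we take $\cU=\fp(\cG)$ and $\lambda=\aleph_0$. Every object $M$ is the cokernel of a morphism
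\[
\varphi\colon\bigoplus_{i\in I}U_i'\longrightarrow\bigoplus_{i\in I}U_i,\qquad U_i,U_i'\in\cU .
\]
We call $M$ \emph{$\kappa$-presented} if this can be arranged with $|I|\leq\kappa$.

A subset $J\subseteq I$ is \emph{closed} if $\varphi$ maps $\bigoplus_JU_i'$ into $\bigoplus_JU_i$. We then write $M_J$ for the cokernel of the restricted morphism. Unions of closed sets are closed, and $J\mapsto M_J$ takes directed unions to direct limits. Each $U_i'$ is mapped into a sum of at most $\lambda$ summands, so any subset $J$ lies in a closed set of cardinality at most $|J|+\lambda$. For closed sets $J\subseteq J'$, the cokernel of $M_J\to M_{J'}$ is $|J'|$-presented. If $\mu>\lambda$ is regular and $|J|<\mu$, then $\Hom(M_J,-)$ preserves $\mu$-directed colimits \cite[Prop. 1.16]{AR}.

\subsection{Lemma}\label{lem:lifting}
\emph{Let $\cB$ be a class closed under products and direct limits. Let $(M_i,u_{ji})$ be a direct system over a directed poset $D$, with colimit $u_i\colon M_i\to M$. Assume that $M\in{}^{\perp_1}\cB$, and that each $\Hom(M_i,-)$ preserves colimits indexed by $D$. Given morphisms $h_j\colon M_j\to B_j$ with $B_j\in\cB$ for $j\in D$, there are morphisms $g_j\colon M\to B_j$ and a map $f\colon D\to D$, with $f(i)\geq i$, such that}
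\[
g_ju_i=h_ju_{ji}\qquad\text{\emph{whenever} } j\geq f(i).
\]

\begin{proof}
The split exact sequences
\[
0\longrightarrow\prod_{j\not\geq i}B_j\longrightarrow\prod_{j\in D}B_j\longrightarrow\prod_{j\geq i}B_j\longrightarrow 0\qquad(i\in D)
\]
form a direct system. Its colimit is an exact sequence $0\to B\to\prod_DB_j\to Q\to 0$ with $B\in\cB$. The morphisms $(h_ju_{ji})_{j\geq i}\colon M_i\to\prod_{j\geq i}B_j$ are compatible, so they induce a morphism $M\to Q$. Since $\Ext^1(M,B)=0$, it lifts to some $(g_j)\colon M\to\prod_DB_j$. For each $i$, the morphisms $(g_ju_i)_{j\geq i}$ and $(h_ju_{ji})_{j\geq i}$ become equal in $Q$. By the assumption on $M_i$, they become equal in $\prod_{j\geq f(i)}B_j$ for some $f(i)\geq i$.
\end{proof}

\subsection{Proposition}\label{prop:deconstruction}
\emph{Let $(\cA,\cB)$ be a hereditary cotorsion pair with $\cB$ closed under direct limits. Then every object of $\cA$ is filtered by $\lambda$-presented objects of $\cA$.}

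\begin{proof}
Let $M\in\cA$ be presented as in \eqref{presentations}, with $|I|=\kappa$. We argue by induction on $\kappa$, and may assume $\kappa>\lambda$.

Call a closed set $J$ \emph{good} if every morphism from $M_J$ to an object of $\cB$ factors through $M_J\to M$. The empty set is good. If $J$ is good, then $M_J\to M$ is a monomorphism, because $\cB$ contains the injectives, and $M/M_J\in\cA$ by the long exact sequence. If $J\subseteq J'$ are good, then $M_{J'}/M_J$ is the kernel of the epimorphism $M/M_J\to M/M_{J'}$, so it lies in $\cA$. It therefore suffices to write $I$ as the union of a continuous chain of good sets of cardinality $<\kappa$. The induction hypothesis then applies to the factors of the resulting filtration of $M$.

For a regular cardinal $\mu>\lambda$, let $D_\mu$ be the $\mu$-directed poset of closed sets of cardinality $<\mu$. For each $J\in D_\mu$ which is not good, choose a morphism $h_J\colon M_J\to B_J$, with $B_J\in\cB$, that does not factor through $M$. For good $J$ put $B_J=0$. Lemma \ref{lem:lifting} gives morphisms $g_J$ and a map $f_\mu\colon D_\mu\to D_\mu$. We claim:
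\begin{enumerate}
\item[$(*)$] if $\delta<\mu$ is a limit ordinal and $(J_\alpha)_{\alpha<\delta}$ is an increasing chain in $D_\mu$ with $f_\mu(J_\alpha)\subseteq J_{\alpha+1}$ for all $\alpha$, then $J=\bigcup_\alpha J_\alpha$ is good.
\end{enumerate}
Indeed, $J\in D_\mu$, and the morphisms $g_Ju_J$ and $h_J$ agree on each $M_{J_\alpha}$. So they are equal, and $h_J$ factors through $M$.

Suppose that $\kappa$ is regular, and write $I=\{i_\alpha\mid\alpha<\kappa\}$. Choose a continuous chain $(J_\alpha)_{\alpha<\kappa}$ in $D_\kappa$ with $J_{\alpha+1}\supseteq f_\kappa(J_\alpha)\cup\{i_\alpha\}$. By $(*)$, the sets $J_\delta$ with $\delta$ a limit ordinal form a chain as required.

Suppose that $\kappa$ is singular, of cofinality $\theta$. Take a continuous increasing sequence of cardinals $(\kappa_\alpha)_{\alpha<\theta}$, below $\kappa$ and with supremum $\kappa$, such that $\kappa_0\geq\lambda+\theta$. Choose closed sets $J_\alpha^0$ of cardinality $\kappa_\alpha$ whose union is $I$. Given closed sets $J_\alpha^n$ of cardinality $\kappa_\alpha$ for all $\alpha<\theta$, fix bijections $e_\alpha^n\colon\kappa_\alpha\to J_\alpha^n$. Then choose closed sets $J_\alpha^{n+1}$ of cardinality $\kappa_\alpha$ such that
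\[
J_\alpha^{n+1}\supseteq f_{\kappa_\alpha^+}(J_\alpha^n)\cup\{e_\beta^n(\xi)\mid\beta<\theta,\ \xi<\min(\kappa_\alpha,\kappa_\beta)\}.
\]
By $(*)$, each $J_\alpha:=\bigcup_{n<\omega}J_\alpha^n$ is good. For $\beta<\alpha$ we have $J_\beta^n\subseteq J_\alpha^{n+1}$, so the $J_\alpha$ form a chain. If $\alpha$ is a limit ordinal and $\xi<\kappa_\alpha$, then $\xi<\kappa_\beta$ for some $\beta<\alpha$, and so $e_\alpha^n(\xi)\in J_\beta^{n+1}$. Thus the chain is continuous.
\end{proof}

\subsection{Corollary}\label{cor:definable}
\emph{Let $(\cA,\cB)$ be a hereditary cotorsion pair with $\cB$ closed under direct limits.}
\begin{enumerate}[(i)]
\item \emph{The pair is cogenerated by a set. If $\cA$ is generating, the pair is complete.}
\item \emph{If $\cG$ is locally finitely presented, the pair is cogenerated by a set of countably presented objects, and $\cB$ is definable.}
\end{enumerate}

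\begin{proof}
By Proposition \ref{prop:deconstruction} and (F1), the pair is cogenerated by the $\lambda$-presented objects of $\cA$. If $\cA$ is generating, we add a generator to this set and apply (F2).

For (ii), it remains to show that $\Ext^1(A,X)=0$ when $A\in\cA$ is countably presented and $X$ is a pure subobject of some $B\in\cB$. Write $A$ as the direct limit of a sequence $(F_n,u_{mn})$ of finitely presented objects. Apply Lemma \ref{lem:lifting} to the canonical morphisms $F_j\to B^{\Hom(F_j,B)}$. For each $n$ we obtain $m\geq n$ such that any morphism $F_n\to B$ which factors through $u_{mn}$ factors through $A$.

Let $a\colon F_n\to X$ factor through $u_{mn}$, and let $k\geq m$. Then there is $b\colon F_k\to B$ with $bu_{kn}=a$. It induces a morphism $\Coker(u_{kn})\to B/X$, which lifts to $B$ by purity. Subtracting this lift from $b$, we get $b'\colon F_k\to X$ with $b'u_{kn}=a$. Hence the tower $\Hom(F_n,X)$ satisfies the Mittag-Leffler condition. By purity again, the sequences
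\[
0\longrightarrow\Hom(F_n,X)\longrightarrow\Hom(F_n,B)\longrightarrow\Hom(F_n,B/X)\longrightarrow 0
\]
are exact, and so their inverse limit is exact. Thus $\Hom(A,B)\to\Hom(A,B/X)$ is onto, and $\Ext^1(A,X)$ embeds in $\Ext^1(A,B)=0$.
\end{proof}

We can now prove the extension of \cite[Thm. 2.13]{BOPP}.

\subsection{Theorem}\label{thm:tilting}
\emph{For an arbitrary class $\cC$ of objects of $\cG$, the following are equivalent:}
\begin{enumerate}[(i)]
\item \emph{$\cC^\perp$ is a $d$-tilting class.}
\item \emph{$\pd(\cC)\leq d$, the class $\cC^\perp$ is closed under coproducts, and ${}^\perp(\cC^\perp)$ is generating.}
\end{enumerate}
\emph{When they hold, $({}^\perp(\cC^\perp),\cC^\perp)$ is a complete hereditary cotorsion pair and $\cC^\perp$ is closed under direct limits; if $\cG$ is locally finitely presented, $\cC^\perp$ is definable.}

\emph{In particular, $\cC^{\perp_1}$ is a $1$-tilting class if, and only if, it is a torsion class and ${}^{\perp_1}(\cC^{\perp_1})$ contains a generator.}

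\begin{proof}
Put $\cB:=\cC^\perp$ and $\cA:={}^\perp\cB$. Under (ii), the assertions on the cotorsion pair and on $\cB$ follow from Lemma \ref{lem:basic} and Corollary \ref{cor:definable}.

(ii $\Rightarrow$ i) Let $G_0\in\cA$ be a generator. By completeness there are exact sequences $0\to G_k\to T_k\to G_{k+1}\to 0$, for $0\leq k<d$, with $T_k\in\cB$ and $G_{k+1}\in\cA$. Then $T_k\in\cA\cap\cB$. The object $T_d:=G_d$ also lies in $\cA\cap\cB$, since $\Ext^i(C,G_d)\cong\Ext^{i+d}(C,G_0)=0$ for $C\in\cC$ and $i\geq1$. For $T:=T_0\oplus\cdots\oplus T_d$ we have $\pd(T)\leq d$ and $T^{(I)}\in\cB\subseteq T^\perp$.

Let $X\in T^\perp$. Descending induction gives $G_k\in{}^\perp X$ for all $k$, so every morphism $G_0\to X$ extends to $T_0$. Hence $X\in\Gen(T)$, and $T$ is $d$-tilting. By \eqref{def:tilting} and Lemma \ref{lem:basic}(iii), we also have $X\in\cB$. Thus $\cB=T^\perp$.

(i $\Rightarrow$ ii) Let $\cB=T^\perp$ with $T$ a $d$-tilting object. Lemma \ref{lem:basic}(i), applied to $\{T\}$, gives $\pd(\cC)\leq\pd(\cA)\leq d$. A coproduct of objects of $\cB$ has a resolution by copowers of $T$, so it lies in $\cB$ by Lemma \ref{lem:basic}(iii).

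To see that $\cA$ is generating, we show that every object $M$ admits an exact sequence $0\to B\to A\to M\to 0$ with $A\in\cA$ and $B\in\cB$. By \eqref{def:tilting} this holds for objects of $\cB$, and so for $\Sigma^dM$. It is thus enough to pass from $\Sigma M$ to $M$. Let $0\to B'\to A'\to\Sigma M\to 0$ be such a sequence, and let $E\supseteq M$ be injective with $E/M=\Sigma M$. The pullback $W$ of $A'\to\Sigma M\leftarrow E$ is an extension of $E$ by $B'$, so $W\in\cB$. It also fits in an exact sequence $0\to M\to W\to A'\to 0$. Take an epimorphism $T^{(I)}\to W$ with kernel $B\in\cB$. The kernel $A$ of $T^{(I)}\to A'$ lies in $\cA$, and $A/B\cong M$.

The last assertion follows because $\cC^{\perp_1}$ is closed under quotients exactly when $\pd(\cC)\leq 1$ \cite[Prop. 2.11]{BOPP}, and then $\cC^{\perp_1}=\cC^\perp$.
\end{proof}

\subsection{Remark}\label{rem:coproducts}
If $\cC\subseteq\fp(\cG)$, then $\cC^{\perp_1}$ is closed under coproducts \cite[Prop. 2.10]{BOPP}. With this fact, \cite[Thm. 2.13]{BOPP} is a special case of Theorem \ref{thm:tilting}.

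%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tilting classes induced from objects of finite type}\label{sec:finite}

In this section we characterize the tilting classes that come from a generating set of objects of type $\FP_n$. Such a set can only exist when $\cG$ is locally finitely presented, so nothing is lost by the following assumptions.

\subsection{Setup}\label{setup}
The category $\cG$ is locally finitely presented, and $\cB$ is a $d$-tilting class. We put
\[
\cA:={}^\perp\cB,\qquad\cS:=\cA\cap\fp(\cG).
\]

\subsection{Lemma}\label{lem:FPinfty}
\emph{The objects of $\cS$ are of type $\FP_\infty$. The class $\cS$ is closed under extensions, direct summands and kernels of epimorphisms.}

\begin{proof}
Let $W$ be an injective cogenerator. The embedding $X\to W^{\Hom(X,W)}$ is functorial, so a direct system $(X_i)$ has a direct system of injective coresolutions $E_i^\bullet$. The complex $\varinjlim E_i^\bullet$ is a coresolution of $\varinjlim X_i$ by objects of $\cB$. For $S\in\cS$ it therefore computes $\Ext^n(S,\varinjlim X_i)$, and
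\[
\Ext^n(S,\varinjlim X_i)\cong H^n\Hom(S,\varinjlim E_i^\bullet)\cong\varinjlim\Ext^n(S,X_i).
\]
The stated closure properties hold for $\cA$. They also hold for the objects of type $\FP_\infty$, by the five lemma. Hence they hold for $\cS$.
\end{proof}

In the next lemma, filtered objects play the role that free modules have in \cite{BH}.

\subsection{Lemma}\label{lem:key}
\emph{Let $0\to K\to P\to A\to 0$ be exact, where $A\in\cA$, the object $P$ is $\cS$-filtered, and $K$ is a direct summand of an $\cS$-filtered object. Then $A$ is a direct limit of objects of $\cS$.}

\begin{proof}
Let $K$ be a summand of the $\cS$-filtered object $L$. Then $K\oplus L^{(\omega)}\cong L^{(\omega)}$ by Eilenberg's swindle. Adding $L^{(\omega)}$ to $K$ and $P$, we get an exact sequence $0\to L_1\to L_0\to A\to 0$ in which $L_0$ and $L_1$ are both $\cS$-filtered.

Consider the pairs $(L_1',L_0')$ of subobjects $L_i'\subseteq L_i$ such that $L_1'\subseteq L_0'$, each $L_i'$ lies in $\cS$, and each $L_i/L_i'$ is $\cS$-filtered. Let $Y_i\subseteq L_i$ be finitely generated. By Lemmas \ref{lem:hill} and \ref{lem:FPinfty}, we can first choose $L_1'\supseteq Y_1$ and then $L_0'\supseteq Y_0+L_1'$ so as to obtain such a pair. Hence the pairs form a directed set with union $(L_1,L_0)$, and $A=\varinjlim L_0'/L_1'$.

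Each $L_0'/L_1'$ is finitely presented. By (F1), the objects $L_1/L_1'$ and $L_0/L_0'$ lie in $\cA$. So does $L_0/L_1'$, which is an extension of $A$ by $L_1/L_1'$. Therefore
\[
L_0'/L_1'=\Ker(L_0/L_1'\longrightarrow L_0/L_0')
\]
lies in $\cA$, and hence in $\cS$.
\end{proof}

The main result of this section is the following converse to \cite[Thm. 2.13]{BOPP}.

\subsection{Theorem}\label{thm:finite}
\emph{Under Setup \ref{setup}, the following are equivalent:}
\begin{enumerate}[(i)]
\item \emph{$\cS$ is generating.}
\item \emph{$\cB=\cC^{\perp_1}$ for a generating set $\cC$ of objects of type $\FP_\infty$.}
\item \emph{Every object of $\cA$ is a direct summand of an $\cS$-filtered object.}
\item \emph{Every object of $\cA$ is a direct limit of objects of $\cS$.}
\end{enumerate}
\emph{When they hold, $\cB=\cS^{\perp_1}=\cS^\perp$. In particular, $\cB$ is of finite type.}

\begin{proof}
In (ii) we necessarily have $\cC\subseteq\cS$, so (ii $\Rightarrow$ iii) follows from (F2). For (iii $\Rightarrow$ iv), apply Lemma \ref{lem:key} to a split exact sequence. The implication (iv $\Rightarrow$ i) holds because $\cA$ is generating.

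(i $\Rightarrow$ ii) By Lemmas \ref{lem:hereditary} and \ref{lem:FPinfty}, the class $\cB':=\cS^{\perp_1}$ equals $\cS^\perp$ and is closed under coproducts. We must show that $\cB'=\cB$. For $0\leq k\leq d$, let
\[
\cB_k:=\{X\in\cB'\mid\Ext^i(A,X)=0\text{ for all }A\in\cA\text{ and }i>k\}.
\]
Then $\cB=\cB_0\subseteq\cB_1\subseteq\cdots\subseteq\cB_d=\cB'$.

We first check that each $\cB_k$ is a tilting class. For $A\in\cA$, choose an epimorphism onto $A$ from a coproduct of objects of $\cS$, and let $\Omega A\in\cA$ be its kernel. For $X\in\cB'$ and $i\geq 1$ we have $\Ext^i(\Omega^kA,X)\cong\Ext^{i+k}(A,X)$. Hence
\[
\cB_k=\bigl(\cS\cup\{\Omega^kA\mid A\in\cA\}\bigr)^\perp .
\]
An object $X\in\cB'$ lies in $\cB_k$ exactly when there is an exact sequence $0\to X\to B^0\to\cdots\to B^k\to 0$ with all $B^j\in\cB$. So $\cB_k$ is closed under coproducts. The class $\cA_k:={}^\perp\cB_k$ satisfies $\cS\subseteq\cA_k\subseteq\cA$, and in particular it is generating. By Theorem \ref{thm:tilting}, $\cB_k$ is $d$-tilting and definable, and $(\cA_k,\cB_k)$ is a complete hereditary cotorsion pair.

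We now prove $\cB_k=\cB'$ by descending induction on $k$. Assume that $\cB_{k+1}=\cB'$. Then $\Sigma X\in\cB_k$ for every $X\in\cB'$. For $A\in\cA_k$ this gives
\[
\Ext^1(\Omega A,X)\cong\Ext^2(A,X)\cong\Ext^1(A,\Sigma X)=0.
\]
So $\Omega A\in{}^{\perp_1}(\cS^{\perp_1})$, and by (F2) it is a direct summand of an $\cS$-filtered object. Lemma \ref{lem:key} shows that every $A\in\cA_k$ is a direct limit of objects of $\cS$.

Given $X\in\cB'$, take an exact sequence $0\to X\to B\to A\to 0$ with $B\in\cB_k$ and $A\in\cA_k$. A morphism from a finitely presented object to $A$ factors through some $S\in\cS$. It then lifts to $B$, because $\Ext^1(S,X)=0$. Hence $X$ is pure in $B$, and $X\in\cB_k$ by definability.
\end{proof}

Following \cite{AK}, a class $\cR\subseteq\fp(\cG)$ is called \emph{resolving} if it is generating and closed under extensions, direct summands and kernels of epimorphisms.

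\subsection{Corollary}\label{cor:bijection}
\emph{The assignments $\cR\mapsto\cR^{\perp_1}$ and $\cB\mapsto{}^\perp\cB\cap\fp(\cG)$ are mutually inverse bijections between the resolving classes $\cR$ with $\pd(\cR)\leq d$ and the $d$-tilting classes $\cB$ for which ${}^\perp\cB\cap\fp(\cG)$ is generating.}

\begin{proof}
Let $\cR$ be resolving with $\pd(\cR)\leq d$. Then $\cR^{\perp_1}=\cR^\perp$ by Lemma \ref{lem:hereditary}. This class is $d$-tilting by Remark \ref{rem:coproducts} and Theorem \ref{thm:tilting}. By (F2), a finitely presented object $F\in{}^\perp(\cR^\perp)$ is a summand of an $\cR$-filtered object $L$. By Lemma \ref{lem:hill}, $F$ is contained in a subobject $L'\in\cR$ of $L$. So $F$ is a summand of $L'$, and $F\in\cR$. The other composite is the identity by Lemma \ref{lem:FPinfty} and Theorem \ref{thm:finite}.
\end{proof}

\subsection{Remark}
If $\cG$ has a generating set of finitely generated projective objects, then condition (i) of Theorem \ref{thm:finite} holds for every $\cB$. This gives back the theorems of \cite{BH,BS}. In general, (i) is stronger than being of finite type, because the definition of finite type does not ask $\cC$ to be generating. For instance, the tilting class $\cG=0^{\perp_1}$ does not satisfy (i) in the example of \cite{Kanda}. The counterexample of Section \ref{sec:example} fails even the weaker property.

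%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Categories in which every tilting class is of finite type}\label{sec:applications}

We give two situations in which the conditions of Theorem \ref{thm:finite} hold for all tilting classes. In both, Corollary \ref{cor:bijection} becomes a classification of all $d$-tilting classes by the resolving classes $\cR$ with $\pd(\cR)\leq d$. We keep the notation of Setup \ref{setup}.

\subsection{Theorem}\label{thm:two}
\emph{Let $\cG$ be locally coherent with $\pd(\fp(\cG))\leq 2$. Then $\cS$ is generating for every tilting class $\cB$. In particular, every tilting class in a locally noetherian category of global dimension at most $2$ is of finite type.}

\begin{proof}
For $k=1,2$, let $\cS_k$ be the class of all $F\in\fp(\cG)$ with $\Ext^i(F,B)=0$ for all $B\in\cB$ and $i>k$. Thus $\cS_2=\fp(\cG)$.

\emph{Step 1. If $\cS_k$ is generating, then every object of $\cA$ is a direct summand of an $\cS_k$-filtered object.} The objects of $\cS_k$ are of type $\FP_\infty$, so the class
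\[
\cB'':=(\cA\cup\cS_k)^\perp=\cB\cap\cS_k^\perp
\]
is closed under coproducts. By Theorem \ref{thm:tilting}, it is $\max(d,2)$-tilting. It satisfies condition (i) of Theorem \ref{thm:finite}, as $\cS_k\subseteq{}^\perp\cB''$. Since $\Sigma^kB\in\cB''$ for all $B\in\cB$, the finitely presented objects of ${}^\perp\cB''$ lie in $\cS_k$. Now apply condition (iii) of that theorem to $\cA\subseteq{}^\perp\cB''$.

\emph{Step 2. If $N$ is a direct summand of an $\fp(\cG)$-filtered object $L$, and $F\subseteq N$ is finitely generated, then $F$ is finitely presented and $\pd(N/F)\leq 2$.} By Lemma \ref{lem:hill}, $F$ is contained in a finitely presented $L'\subseteq L$ such that $L/L'$ is $\fp(\cG)$-filtered. By coherence, $F$ and $L'/F$ are finitely presented. So $L/F$ is $\fp(\cG)$-filtered, and $\pd(L/F)\leq 2$ by (F1). Finally, $N/F$ is a summand of $L/F$.

\emph{Step 3. The class $\cS_1$ is generating.} Let $F$ be a finitely generated subobject of some $A\in\cA$. By Step 1 with $k=2$, Step 2 applies to $N=A$. For $B\in\cB$, the exact sequence
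\[
0=\Ext^2(A,B)\longrightarrow\Ext^2(F,B)\longrightarrow\Ext^3(A/F,B)=0
\]
shows that $F\in\cS_1$. As $\cA$ is generating, so is $\cS_1$.

\emph{Step 4. The class $\cS$ is generating.} Let again $F\subseteq A\in\cA$ with $F$ finitely generated. By Steps 1 and 3, there is an $\cS_1$-filtered object $L=A\oplus A'$. Lemma \ref{lem:hill} gives a finitely presented $L'$ with $F\subseteq L'\subseteq L$ such that $L/L'$ is $\cS_1$-filtered. Let $F'$ be the image of $L'$ in $A'$. By Step 2, $F'$ is finitely presented and $\pd(A'/F')\leq 2$. Then $F'':=L'\cap A=\Ker(L'\to F')$ is finitely presented and contains $F$. There is an exact sequence
\[
0\longrightarrow A/F''\longrightarrow L/L'\longrightarrow A'/F'\longrightarrow 0.
\]
For $B\in\cB$ we have $\Ext^2(L/L',B)=0$ by (F1), and $\Ext^3(A'/F',B)=0$. Hence
\[
\Ext^1(F'',B)\cong\Ext^2(A/F'',B)=0,
\]
so $F''\in\cS$. Thus every $A\in\cA$ is the sum of its subobjects that lie in $\cS$.
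\end{proof}

Recall from \cite[Def. 4.2]{BOPP} that $\cG$ is \emph{$1$-hereditary} if it is locally finitely presented and $\pd(\fp(\cG))\leq 1$. Such a category is locally coherent \cite[Prop. 4.4 and Rem. 4.10]{BOPP}. So Theorem \ref{thm:two} and Corollary \ref{cor:bijection} give the following.

\subsection{Corollary}
\emph{If $\cG$ is $1$-hereditary, then $\cR\mapsto\cR^{\perp_1}$ is a bijection from the resolving classes onto the tilting classes, and all of the latter are $1$-tilting. In particular, this holds for the quasi-coherent sheaves on any weighted noncommutative regular projective curve in the sense of \cite{AK}.}

\medskip

For these curves, \cite[Thm. 2]{AK} gives the bijection onto the tilting classes of finite type. The corollary says that there are no others, whatever the Euler characteristic of the curve.

In higher dimension, an ample line bundle can replace the bound on projective dimensions. The Koszul argument below is the one behind Castelnuovo--Mumford regularity \cite[Lecture 14]{Mumford}.

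\subsection{Theorem}\label{thm:ample}
\emph{Let $X$ be a quasi-compact scheme with an ample line bundle, and let $\cG=\Qcoh(X)$. Then $\cS$ is generating for every tilting class $\cB$. In particular, every tilting class of quasi-coherent sheaves on a quasi-projective variety is of finite type.}

\begin{proof}
The scheme $X$ is separated. Some positive power $\cO(1)$ of the ample bundle has global sections $s_0,\dots,s_r$ whose non-vanishing loci $X_{s_j}$ are affine and cover $X$. The sheaves $\cO(-m)$ are finitely presented objects, and those with $m\geq m_0$ generate $\cG$ for any $m_0$. It therefore suffices to show that $\cO(-m)\in\cA$ for $m\gg 0$. Put
\[
H^i_m(B):=\Ext^i(\cO(-m),B)\cong H^i(X,B(m)).
\]
The \v{C}ech resolution shows that $H^i_m=0$ for $i>r$. Each $s_j$ acts as a map $H^i_m(B)\to H^i_{m+1}(B)$.

Fix $n$. As $\cA$ is generating, there is an epimorphism $A\to\cO(-n)$ with $A\in\cA$. The section $1$ of $\cO$ lifts to $A(n)$ over the affine open set $X_{s_j}$. So for large $N$, each $s_j^N$ lifts to a global section of $A(n+N)$. In other words, $s_j^N\colon\cO(-n-N)\to\cO(-n)$ factors through $A$. Consequently:
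\begin{enumerate}
\item[$(\dagger)$] for each $n$ there is $N_n$ such that every monomial in $s_0,\dots,s_r$ of degree at least $N_n$ annihilates $H^i_n(B)$, for all $i\geq 1$ and all $B\in\cB$.
\end{enumerate}

We prove by descending induction on $i\geq 0$ that there is $m_i$ such that $H^l_m(B)=0$ for all $l>i$, $m\geq m_i$ and $B\in\cB$. This is true for $i=r$. Assume it for some $i\geq 1$, and put $n:=m_i+r$. For $m\geq n$, consider the exact Koszul complex
\[
0\to\cO(-m-1)\xrightarrow{(s_j)}\cO(-m)^{r+1}\to\cO(-m+1)^{\binom{r+1}{2}}\to\cdots\to\cO(-m+r)\to 0.
\]
The cokernel $Z$ of the first morphism has a finite coresolution by sums of sheaves $\cO(-m')$ with $m'\geq m_i$. Hence $\Ext^{i+1}(Z,B)=0$, and so
\[
H^i_{m+1}(B)=\sum_js_jH^i_m(B)\qquad(m\geq n).
\]
By $(\dagger)$, we get $H^i_m(B)=0$ for $m\geq n+N_n$. So $m_{i-1}:=n+N_n$ completes the induction. The case $i=0$ says that $\cO(-m)\in\cA$ for $m\geq m_0$.
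\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Failure of finite type in global dimension three}\label{sec:example}

This section shows that Theorem \ref{thm:two} is sharp. We glue infinitely many matrix rings in a chain, so that a projective module which is nonzero at one link is nonzero at the next, whereas finitely generated objects meet only finitely many links. Obstructions of this kind to finite generation of projectives are familiar for semilocal rings; see \cite{HP}.

\subsection{The category}\label{construction}

Let $p$ be a prime, $a$ a square matrix of size $r$, and $b$ a square matrix of size $r+1$. We write
\[
a\prec_pb\qquad\text{if}\qquad b\equiv\begin{pmatrix}a&0\\ *&*\end{pmatrix}\pmod p .
\]
Fix distinct primes $p_0,p_1,p_2,\dots$. Let $R$ be the ring of all sequences $(a_0,a_1,a_2,\dots)$, with $a_0\in\mathbf{M}_2(\Z)$ and $a_n\in\mathbf{M}_n(\Z)$ for $n\geq 1$, such that
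\[
a_1\prec_{p_0}a_0\qquad\text{and}\qquad a_n\prec_{p_n}a_{n+1}\quad\text{for all }n\geq 1.
\]
Let $\Lambda\subseteq R$ be the ideal of sequences with finitely many nonzero terms.

For $N\geq 1$, choose an integer $c_N$ with $c_N\equiv 1\pmod{p_N}$ and $c_N\equiv 0\pmod{p_{N+1}}$. The sequence of scalar matrices
\[
u_N:=(1,\dots,1,c_N,0,0,\dots),\qquad\text{with $c_N$ in position $N+1$},
\]
is a central element of $R$ which lies in $\Lambda$. We have $u_Nu_{N'}=u_N$ for $N<N'$. Every $x\in\Lambda$ satisfies $xu_N=x$ for large $N$.

In this section, $\cG$ is the category of right $R$-modules $M$ such that each $m\in M$ satisfies $mu_N=m$ for some $N$, and hence for all large $N$. It is closed under submodules, quotients and direct sums, and $\Lambda$ is a generator. So $\cG$ is a Grothendieck category.

\subsection{Proposition}\label{prop:category}
\emph{The category $\cG$ is locally noetherian, $\Lambda$ is a projective generator, and the global dimension of $\cG$ is at most $3$.}

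\begin{proof}
A cyclic module in $\cG$ is a quotient of some $u_NR$, which is a finitely generated abelian group. So $\cG$ is locally noetherian, and its finitely generated objects are those which are finitely generated as abelian groups. With $u_0:=0$, every $x\in\Lambda$ is the finite sum
\[
x=\sum_{N\geq 1}u_{N+1}\cdot(u_N-u_{N-1})x .
\]
By the dual basis lemma, $\Lambda$ is a projective $R$-module.

Let $p$ be a prime, and let $\cG_{(p)}$ be the full subcategory of those objects of $\cG$ which are $\Z_{(p)}$-modules. It is the category of $\Lambda_{(p)}$-modules $M$ with $M\Lambda_{(p)}=M$. The ring $\Lambda_{(p)}$ consists of the finitely supported sequences of matrices over $\Z_{(p)}$, subject only to the congruence modulo $p$, if there is one. Hence it is a direct sum of matrix rings over $\Z_{(p)}$ and of at most one ring $\Gamma_r$ as in Lemma \ref{lem:order}. So $\cG_{(p)}$ is the product of the module categories of these rings, and its global dimension is at most $3$.

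Let $F,M\in\cG$ with $F$ noetherian. Since $F$ is of type $\FP_\infty$ and $M_{(p)}$ is a direct limit of copies of $M$, we have $\Ext^4(F,M)_{(p)}\cong\Ext^4(F,M_{(p)})$. The inclusion of $\cG_{(p)}$ in $\cG$ is exact and has the exact left adjoint $(-)_{(p)}$. Therefore
\[
\Ext^4(F,M_{(p)})\cong\Ext^4_{\cG_{(p)}}(F_{(p)},M_{(p)})=0.
\]
As $p$ is arbitrary, $\pd(F)\leq 3$. Every object is filtered by noetherian objects, so (F1) finishes the proof.
\end{proof}

\subsection{The class $\cT$}

Let $J\subseteq\Lambda$ be the ideal of sequences that vanish in all positions $n\geq 1$. Identifying such a sequence with its term $a_0$, we have
\[
J=\begin{pmatrix}p_0\Z&p_0\Z\\ \Z&\Z\end{pmatrix}=eR\oplus\beta R,\qquad e:=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad\beta:=\begin{pmatrix}0&p_0\\0&0\end{pmatrix}.
\]
Here $e$ is idempotent, $\beta=\beta e$ and $\beta R\cong eR$. Hence $J$ is a finitely generated projective right $R$-module, and $J^2=J$. We put
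\[
L:=\Lambda/J,\qquad\cT:=L^{\perp_1}.
\]

\subsection{Lemma}\label{lem:T}
\emph{The class $\cT$ is $1$-tilting, it contains every $X\in\cG$ with $XJ=0$, and $\cT\neq\cG$.}

\begin{proof}
The sequence $0\to J\to\Lambda\to L\to 0$ is a projective resolution, so $\pd(L)\leq 1$. A morphism $\psi\colon\Lambda\to X$ restricts to $x\mapsto\psi(u_1)x$ on $J$, and every $m\in X$ defines a morphism $x\mapsto mx$ on $\Lambda$. So $X\in\cT$ exactly when every morphism $J\to X$ has the form $x\mapsto mx$ with $m\in X$. Since $J$ is finitely generated, $\cT$ is closed under coproducts. Also $\Lambda\in{}^\perp\cT$, so $\cT$ is $1$-tilting by Theorem \ref{thm:tilting}.

If $XJ=0$, then $\Hom(J,X)=0$ because $J=J^2$, and so $X\in\cT$. If $J$ were in $\cT$, there would be $m\in J$ with $mx=x$ for all $x\in J$. As $J$ spans $\mathbf{M}_2(\Q)$, this $m$ would be the identity matrix, which is not in $J$.
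\end{proof}

\subsection{Lemma}\label{lem:nosummand}
\emph{For any $r\geq 1$, the only finitely generated direct summand of $L^r$ is $0$.}

\begin{proof}
The module $L$ embeds in $\bigoplus_{n\geq 1}\mathbf{M}_n(\Z)$. Let $\pi_n\colon L^r\to\mathbf{M}_n(\Z)^r$ be the projection, and let $K_n\subseteq R$ be the ideal of sequences whose $n$th term is zero. If $x\in\Lambda\cap K_n$, then $x=u_Nx\in\Lambda K_n$ for large $N$. Hence $\Ker(\pi_n)=L^rK_n$.

Let $P\neq 0$ be a finitely generated summand of $L^r$. There is a largest $n\geq 1$ with $\pi_n(P)\neq 0$. Then $P\subseteq L^rK_{n+1}$, and projecting onto $P$ gives $P=PK_{n+1}$. For $(a_i)\in K_{n+1}$, the relation $a_n\prec_{p_n}0$ says that $a_n\equiv 0\pmod{p_n}$. Therefore
\[
\pi_n(P)=\pi_n(P)K_{n+1}^k\subseteq p_n^k\,\mathbf{M}_n(\Z)^r\qquad\text{for all }k\geq 1.
\]
So $\pi_n(P)=0$, a contradiction.
\end{proof}

We can now state the result announced in the introduction.

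\subsection{Theorem}\label{thm:example}
\emph{The category $\cG$ of \eqref{construction} is locally noetherian, has a projective generator, and has global dimension $3$. The class $\cT\neq\cG$ is $1$-tilting, and every finitely generated object of ${}^{\perp_1}\cT$ is projective. In particular, $\cT$ is not of the form $\cC^{\perp_1}$ for any class $\cC$ of finitely generated objects.}

\begin{proof}
Let $F\in{}^{\perp_1}\cT$ be finitely generated, and take an exact sequence $0\to K\to\Lambda^r\to F\to 0$. It induces an epimorphism $L^r\to F/FJ$. The kernel of this epimorphism is annihilated by $J$, so it lies in $\cT$. Hence the projection $F\to F/FJ$ lifts to $L^r$. The lift vanishes on $FJ$, and so it splits $L^r\to F/FJ$. By Lemma \ref{lem:nosummand}, $F=FJ$. In particular, $\Hom(F,L^{(I)})=0$ for every set $I$.

Take $I:=\Ext^1(L,K)$ and form the universal extension $0\to K\to X\to L^{(I)}\to 0$, for which the connecting map $\Hom(L,L^{(I)})\to\Ext^1(L,K)$ is onto. Since $L^{(I)}\in\cT$, we get $X\in\cT$. The pushout $W$ of $\Lambda^r\leftarrow K\to X$ fits in exact sequences
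\[
0\to X\to W\to F\to 0\qquad\text{and}\qquad 0\to\Lambda^r\to W\to L^{(I)}\to 0.
\]
The first one splits. A section $F\to W$ has image in $\Lambda^r$, because $\Hom(F,L^{(I)})=0$. So $F$ is a direct summand of $\Lambda^r$, and it is projective.

If $\cT=\cC^{\perp_1}$ with $\cC$ a class of finitely generated objects, then $\cC\subseteq{}^{\perp_1}\cT$ consists of projectives. This gives $\cT=\cG$, contrary to Lemma \ref{lem:T}. Finally, the global dimension of $\cG$ is at most $3$ by Proposition \ref{prop:category}, and it exceeds $2$ by Theorem \ref{thm:two}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Two auxiliary lemmas}

The first lemma is a special case of the Hill lemma for Grothendieck categories \cite[Thm. 2.1]{Sto}. We include a short proof of the form that we use.

\subsection{Lemma}\label{lem:hill}
\emph{Let $\cG$ be locally finitely presented, let $\cS\subseteq\fp(\cG)$, and let $L$ be $\cS$-filtered. Every finitely generated subobject $Y\subseteq L$ is contained in a subobject $L'$ such that $L'$ has a finite $\cS$-filtration and $L/L'$ is $\cS$-filtered. In particular, $L'$ is finitely presented.}

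\begin{proof}
We use induction on the length $\sigma$ of a filtration $(L_\alpha)_{\alpha\leq\sigma}$ of $L=L_\sigma$. The case $\sigma=0$ is trivial. If $\sigma$ is a limit ordinal, then $Y\subseteq L_\beta$ for some $\beta<\sigma$. We apply the induction hypothesis to $L_\beta$ and note that $L/L_\beta$ is $\cS$-filtered.

Let $\sigma=\beta+1$. Enlarging $Y$, we may assume that $Y+L_\beta=L$. Since $L/L_\beta$ is finitely presented, the kernel $Y\cap L_\beta$ of $Y\to L/L_\beta$ is finitely generated \cite[\S V.3]{St}. Choose $L''\subseteq L_\beta$ containing it, as in the statement, and put $L':=L''+Y$. The modular law gives $L'\cap L_\beta=L''$. Hence $L'/L''\cong L/L_\beta$ and $L/L'\cong L_\beta/L''$.
\end{proof}

\subsection{Lemma}\label{lem:order}
\emph{Let $V:=\Z_{(p)}$ and $r\geq 1$. The ring}
\[
\Gamma_r:=\{(a,b)\in\mathbf{M}_r(V)\times\mathbf{M}_{r+1}(V)\mid a\prec_pb\}
\]
\emph{has global dimension at most $3$.}

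\begin{proof}
The ring $\Gamma_r$ is module-finite over the discrete valuation ring $V$, so its global dimension is the largest projective dimension of a simple right module. Reducing $a$ and the lower right entry of $b$ modulo $p$ gives a surjection $\Gamma_r\to\mathbf{M}_r(\mathbb{F}_p)\times\mathbb{F}_p$. Its kernel is nilpotent modulo $p\Gamma_r$, so it is the radical. Hence there are two simple modules, $S_1=\mathbb{F}_p^r$ and $S_2=\mathbb{F}_p$.

Consider the following modules of row vectors: $Q_1:=V^r$, on which $(a,b)$ acts through $a$; and $P_2:=V^{r+1}$, with its submodule $Q_2:=V^r\times pV$, on which $(a,b)$ acts through $b$. Let
\[
P_1:=\{(x;y,z)\in Q_1\oplus Q_2\mid x\equiv y \pmod p\}.
\]
In terms of matrix units, $P_1\cong(E_{11},E_{11})\Gamma_r$ and $P_2\cong(0,E_{r+1,r+1})\Gamma_r$, so both are projective. The projections of $P_1$ onto $Q_1$ and $Q_2$ have kernels $pP_2\cong P_2$ and $pQ_1\cong Q_1$, respectively. We obtain exact sequences
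\begin{align*}
&0\to P_2\to P_1\to Q_1\to 0, &&0\to Q_1\to P_1\to Q_2\to 0,\\
&0\to Q_1\xrightarrow{\,p\,}Q_1\to S_1\to 0, &&0\to Q_2\to P_2\to S_2\to 0.
\end{align*}
They give, in turn, $\pd(Q_1)\leq 1$, $\pd(Q_2)\leq 2$, $\pd(S_1)\leq 2$ and $\pd(S_2)\leq 3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{AC} L. Angeleri H\"ugel and F. U. Coelho, \emph{Infinitely generated tilting modules of finite projective dimension}, Forum Math. 13 (2001), 239--250.

\bibitem{AK} L. Angeleri H\"ugel and D. Kussin, \emph{Large tilting sheaves over weighted noncommutative regular projective curves}, Doc. Math. 22 (2017), 67--134; arXiv:1508.03833.

\bibitem{BET} S. Bazzoni, P. C. Eklof and J. Trlifaj, \emph{Tilting cotorsion pairs}, Bull. London Math. Soc. 37 (2005), 683--696.

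\bibitem{BH} S. Bazzoni and D. Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory 11 (2008), 43--61.

\bibitem{BS} S. Bazzoni and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{All tilting modules are of finite type}, Proc. Amer. Math. Soc. 135 (2007), 3771--3781.

\bibitem{BGP} D. Bravo, J. Gillespie and M. A. P\'erez, \emph{Locally type $\FP_n$ and $n$-coherent categories}, arXiv:1908.10987.

\bibitem{BOPP} D. Bravo, S. Odaba\c{s}\i, C. E. Parra and M. A. P\'erez, \emph{Torsion and torsion-free classes from objects of finite type in Grothendieck categories}, arXiv:2201.02224.

\bibitem{HP} D. Herbera and P. P\v{r}\'ihoda, \emph{Big projective modules over noetherian semilocal rings}, J. Reine Angew. Math. 648 (2010), 111--148.

\bibitem{Kanda} R. Kanda, \emph{A Grothendieck category with a noetherian generator and exact products that is not a module category}, arXiv:2607.23520.

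\bibitem{MPSV} L. Martini, C. E. Parra, M. Saor\'in and S. Virili, \emph{Locally finitely presented Grothendieck categories with a flat generator}, arXiv:2508.00670.

\bibitem{Mumford} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Stud. 59, Princeton Univ. Press, 1966.

\bibitem{NSZ} P. Nicol\'as, M. Saor\'in and A. Zvonareva, \emph{Silting theory in triangulated categories with coproducts}, arXiv:1512.04700.

\bibitem{PSV} C. E. Parra, M. Saor\'in and S. Virili, \emph{Tilting preenvelopes and cotilting precovers in general Abelian categories}, arXiv:2103.14159.

\bibitem{PS} L. Positselski and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{The tilting-cotilting correspondence}, arXiv:1710.02230.

\bibitem{SaSt} M. Saor\'in and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. 228 (2011), 968--1007.

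\bibitem{SS08} J. \v{S}aroch and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{The countable Telescope Conjecture for module categories}, Adv. Math. 219 (2008), 1002--1036.

\bibitem{SS20} J. \v{S}aroch and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, arXiv:1804.09080.

\bibitem{St} B. Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss. 217, Springer, 1975.

\bibitem{Sto} J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. 25 (2013), 193--219.

\bibitem{ST} J. \v{S}\v{t}ov\'i\v{c}ek and J. Trlifaj, \emph{All tilting modules are of countable type}, Bull. London Math. Soc. 39 (2007), 121--132.

\end{thebibliography}

\end{document}
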